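\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\des}{\operatorname{des}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cover}{\operatorname{cover}}

\title{Ehrhart $h^*$-vectors of hypersimplices by subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of N. Li, conjectured by R. Stanley, expresses the
$h^*$-polynomial of the half-open hypersimplex through descents and
excedances. We give a short, self-contained bijective proof. The excedances
of a permutation become the borrows in a subtraction in base $r+1$, and the
digits of the difference form a lattice point of the $r$th dilate. We also
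give a short proof of Li's second formula, which uses the cover statistic.
\end{abstract}

\section{Introduction}

Hypersimplices are the pieces into which the unit cube is cut by the
hyperplanes on which the sum of the coordinates is an integer. Write
$|x|=x_1+\dots+x_n$. For integers $0\le k<n$, the \emph{hypersimplex}
$\Delta_{k+1,n+1}$ is
$$\Delta_{k+1,n+1}=\{x\in[0,1]^n\mid k\le |x|\le k+1\}.$$
The \emph{half-open hypersimplex} $\Delta'_{k+1,n+1}$ is obtained from it by
deleting the facet $|x|=k$ when $k>0$. Nothing is deleted when $k=0$.

Let $w\in\mathfrak{S}_n$. An index $i$ is a \emph{descent} of $w$ if
$w(i)>w(i+1)$, and an \emph{excedance} if $w(i)>i$. Their numbers are denoted
by $\des(w)$ and $\exc(w)$. By a result going back to Laplace, the normalized
volume of $\Delta_{k+1,n+1}$ counts the permutations in $\mathfrak{S}_n$ with
$k$ descents. Stanley \cite{sta} explained this with a piecewise linear map of
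the cube.

Counting lattice points refines the volume. For an integer $r\ge0$, put
$W(r)=\{0,1,\dots,r\}^n$ and
$$L_k(r)=\{x\in W(r)\mid kr<|x|\le (k+1)r\},$$
where the strict inequality is omitted if $k=0$. This is the set of lattice
points in the $r$th dilate of $\Delta'_{k+1,n+1}$, and the sets
$L_0(r),\dots,L_{n-1}(r)$ partition $W(r)$. The \emph{$h^*$-polynomial} of
$\Delta'_{k+1,n+1}$ is the numerator in
$$\sum_{r\ge0}\#L_k(r)\,t^r=\frac{h^*(t)}{(1-t)^{n+1}}.$$
For the closed hypersimplex, the corresponding polynomial was computed by
Katzman \cite{kat}, and Kim \cite{kim} proved an interpretation proposed by
Early. For the half-open one, Li proved the following conjecture of Stanley.

\begin{theorem}[Li \cite{li}]\label{exc}
For $0\le k<n$, the half-open hypersimplex $\Delta'_{k+1,n+1}$ has
$$h^*(t)=\sum_{\substack{w\in\mathfrak{S}_n\\ \exc(w)=k}}t^{\des(w)}.$$
\end{theorem}

There are two proofs in \cite{li}. One constructs a shelling of Stanley's
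triangulation. The other is a power series computation that reduces the
theorem to the generating function of Foata and Han \cite[(1.15)]{fh} for the
pair $(\exc,\des)$. Han and Josuat-Verg\`es \cite{hj} gave a third proof, which
extends to colored permutations. It uses inclusion-exclusion, the joint
distribution of descents and inverse descents, and a Laplace transform, and it
also rests on a generating function of Foata and Han.

We prove Theorem~\ref{exc} in Section 3 by a bijection onto $L_k(r)$, using
only the elementary facts checked in Section 2. The bijection has two steps.
The first, from labeled permutations to words, is known. It is the
correspondence of Gessel and Reutenauer \cite{gr} combined with the Lyndon
factorization \cite{cfl}. Foata and Han \cite{fh} use it, with the opposite
order on letters, to turn excedances into the ``decreases'' of a word, and
Shareshian and Wachs \cite{sw} use a bicolored version. A related
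standardization occurs in \cite[Section 4.3]{li}. We do not quote these
results, but derive what we need from one inequality (Lemma~\ref{gap}).

The simplification comes from the second step, which we have not seen
elsewhere. The decreases are the borrows of a subtraction, and the difference
is the required lattice point. So neither the words nor the lattice points
have to be enumerated, and no triangulation is needed. This step can be viewed
as Stanley's map with a suitable rule on the boundaries of the simplices. For
earlier connections between carries and Eulerian statistics, see Holte
\cite{hol} and Diaconis and Fulman \cite{df}.

Li obtained a second formula from another shelling. Say that a list of
integers has a \emph{jump} wherever an entry $p$ is immediately followed by an
entry greater than $p+1$. For $v\in\mathfrak{S}_n$, let $\cover(v)$ be the
number of jumps in the list $0,v^{-1}(1),\dots,v^{-1}(n)$.

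\begin{theorem}[Li \cite{li}]\label{cover}
For $0\le k<n$, the half-open hypersimplex $\Delta'_{k+1,n+1}$ has
$$h^*(t)=\sum_{\substack{v\in\mathfrak{S}_n\\ \des(v)=k}}t^{\cover(v)}.$$
\end{theorem}

Shellings have since given formulas of this kind for positroid polytopes
\cite{jia} and alcoved polytopes \cite{bj}. We give a direct proof of
Theorem~\ref{cover} in Section 4. Sections 3 and 4 are independent of each
other.

\section{Background}

From now on we fix $n\ge1$ and $r\ge0$, and write $W$ and $L_k$ for $W(r)$ and
$L_k(r)$. Elements of $W$ are regarded both as points and as words. Words are
compared lexicographically, and a proper prefix of a word is smaller than the
word.

\subsection{Compatible pairs and the $h^*$-polynomial}

Consider the integer sequences $0=c_0\le c_1\le\dots\le c_n\le r$ in which $d$
prescribed steps $c_{j-1}\le c_j$ are required to be strict. Shortening each of
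these steps by one shows that there are $\binom{n+r-d}{n}$ such sequences, and
we have
\begin{equation}\label{count}
\sum_{r\ge0}\binom{n+r-d}{n}t^r=\frac{t^d}{(1-t)^{n+1}}.
\end{equation}

A \emph{compatible pair} $(w,f)$ consists of $w\in\mathfrak{S}_n$ and a weakly
increasing map $f\colon[n]\to\{0,\dots,r\}$ such that $f(i)<f(i+1)$ at every
descent $i$ of $w$. Each $w$ lies in $\binom{n+r-\des(w)}{n}$ compatible pairs.
By (\ref{count}), Theorem~\ref{exc} is therefore equivalent to the statement
that, for all $r\ge 0$,
\begin{equation}\label{goal}
\#L_k=\#\{\text{compatible pairs }(w,f)\mid \exc(w)=k\}.
\end{equation}

The total number of compatible pairs is $\#W=(r+1)^n$. Indeed, every map
$g\colon[n]\to\{0,\dots,r\}$ equals $f\circ w^{-1}$ for exactly one compatible
pair: $w(1),\dots,w(n)$ must list $[n]$ by increasing value of $g$, with ties
in increasing order.

\subsection{The Foata map}

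We use the following version of Foata's fundamental transformation. Start each
cycle of $w$ at its minimum, and arrange the cycles so that their minima
decrease. Let $u_1\dots u_n$ be the result with the parentheses erased. Then
\begin{equation}\label{foata}
u_p\text{ is an excedance of }w\iff p<n\text{ and }u_p<u_{p+1}.
\end{equation}
This is clear if $u_p$ is not last in its cycle, since then $u_{p+1}=w(u_p)$.
If $u_p$ is last, both sides are false, since $w(u_p)$ is the minimum of the
cycle and $u_{p+1}$, if it exists, is smaller still.

\section{Proof of Theorem \ref{exc} by subtraction}

We prove (\ref{goal}) by composing two maps. The first sends a compatible pair
$(w,f)$ to its \emph{cycle word}
$$a=a_1\dots a_n\in W,\qquad a_p=f(u_p).$$

The second is defined for every $a\in W$. Read $a_1\dots a_n$ and
$a_2\dots a_n0$ as numbers in base $r+1$, and subtract the latter from the
former, keeping $n$ digits. Explicitly, set $a_{n+1}=e_{n+1}=0$, and for
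$p=n,\dots,1$ put
\begin{equation}\label{sub}
e_p=\begin{cases}1,&\text{if }a_p<a_{p+1}+e_{p+1},\\
0,&\text{otherwise,}\end{cases}
\qquad
x_p=a_p-a_{p+1}-e_{p+1}+(r+1)e_p.
\end{equation}
Then $0\le x_p\le r$. We call $x=x_1\dots x_n\in W$ the \emph{difference} of
$a$, and say that $a$ has a \emph{borrow} at $p$ if $e_p=1$.

\begin{example}
Let $r=9$ and $w=351462$, and let $f$ take the values $2,2,5,5,5,8$. In cycle
form $w=(4)(\dot2\,\dot5\,6)(\dot1\,3)$, where the three excedances are dotted.
The cycle word is $525825$, and
$$5\dot2\dot58\dot25-258250=267575,$$
with borrows exactly at the dotted digits. The digits of the difference add up
to $32$. Since $3\cdot9<32\le4\cdot9$, the point $(2,6,7,5,7,5)$ lies in $L_3$.
\end{example}

\subsection{Borrows and lattice points}

\begin{lemma}\label{digits}
The map $a\mapsto x$ is a bijection from $W$ to itself. If $a$ has exactly $k$
borrows, then $x\in L_k$.
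\end{lemma}

\begin{proof}
Since $a_p\equiv x_p+a_{p+1}+e_{p+1}\pmod{r+1}$, we can recover all $a_p$ and
$e_p$ from $x$, working from right to left. So the map is a bijection.

Put $y_p=a_p+e_p$, so that $e_p=1$ if and only if $a_p<y_{p+1}$. Summing
(\ref{sub}) over $p$ gives
$$|x|=kr+y_1.$$
If $e_p=0$ then $y_p=a_p\le r$, and if $e_p=1$ then $y_p\le y_{p+1}$. Hence
$y_1\le r$ by downward induction. Moreover, $y_p=0$ means $a_p=e_p=0$, which
forces $y_{p+1}=0$. Hence $y_1>0$ unless $k=0$.
\end{proof}

\subsection{Excedances and borrows}

Let $(w,f)$ be a compatible pair. For $i\in[n]$ and $d\ge0$, let
$$f_d(i)=f(i)\,f(w(i))\dots f(w^{d-1}(i))$$
be the word of length $d$ read along the cycle of $i$.

\begin{lemma}\label{gap}
If $i<j$, then $f_d(i)\le f_d(j)$. If equality holds, then
$w^d(i)-i\le w^d(j)-j$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$. If
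$f(i)<f(j)$, then $f_d(i)<f_d(j)$. Otherwise $f$ is constant on
$\{i,\dots,j\}$, so $w$ is increasing there and $w(j)-w(i)\ge j-i$. Now apply
the case $d-1$ to $w(i)<w(j)$.
\end{proof}

\begin{lemma}\label{borrow}
The cycle word of $(w,f)$ has a borrow at $p$ if and only if $u_p$ is an
excedance of $w$.
\end{lemma}

\begin{proof}
We use downward induction on $p$. For $p=n$ neither condition holds, so let
$p<n$. If $u_p$ is an excedance, then $u_p<u_{p+1}$ by (\ref{foata}). By
Lemma~\ref{gap} with $d=1$, either $a_p<a_{p+1}$, or $a_p=a_{p+1}$ and
$u_{p+1}$ is an excedance too. In both cases $a_p<a_{p+1}+e_{p+1}$. If $u_p$ is
not an excedance, then $u_p>u_{p+1}$. By the same lemma, either $a_p>a_{p+1}$,
or $a_p=a_{p+1}$ and $u_{p+1}$ is not an excedance. In both cases
$a_p\ge a_{p+1}+e_{p+1}$.
\end{proof}

\subsection{Recovering the pair from its cycle word}

\begin{lemma}\label{word}
Every $a\in W$ is the cycle word of exactly one compatible pair.
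\end{lemma}

\begin{proof}
There are $\#W$ compatible pairs, so it is enough to show that a pair $(w,f)$
is determined by its cycle word $a$.

First we recover the parentheses. We claim that if $(u_p\dots u_m)$ is a cycle,
then $a_p\dots a_m$ is the smallest nonempty suffix of $a_1\dots a_m$. Take
$q\le m$ with $q\ne p$, and put $i=u_p$ and $j=u_q$. Then $i<j$, by the
arrangement of the cycles. Let $d\ge1$ be least such that $w^d(i)$ or $w^d(j)$
is the minimum of its cycle. Then $f_d(i)$ is a prefix of $a_p\dots a_m$, and
$f_d(j)$ is a prefix of $a_q\dots a_m$. If $f_d(i)<f_d(j)$, then
$a_p\dots a_m<a_q\dots a_m$, as required. Otherwise Lemma~\ref{gap} gives
$f_d(i)=f_d(j)$, and since $i$ is the minimum of its cycle,
$$0\le w^d(i)-i\le w^d(j)-j.$$
By the choice of $d$, one of these two differences is at most $0$. Hence
$w^d(i)=i$, and $a_p\dots a_m=f_d(i)$ is a proper prefix of $a_q\dots a_m$. This
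proves the claim. Applying it first with $m=n$, we locate all the cycles from
right to left.

Next we recover $u_1\dots u_n$. With the parentheses in place, every word
$f_d(u_p)$ can be read from $a$. We claim that, for $p<q$,
$$u_p<u_q\iff f_d(u_p)<f_d(u_q)\text{ for some }d.$$
By Lemma~\ref{gap}, this could fail only if $u_p<u_q$ and $f_d(u_p)=f_d(u_q)$
for all $d$. The same lemma would then give $w^d(u_p)<w^d(u_q)$ for all $d$.
So the cycle of $u_p$ would have a smaller minimum than that of $u_q$,
contradicting $p<q$. Thus $a$ determines the relative order of
$u_1,\dots,u_n$, and hence their values. This gives $w$, and $f(u_p)=a_p$
gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
By Lemmas~\ref{word} and~\ref{digits}, the map $(w,f)\mapsto a\mapsto x$ is a
bijection from the compatible pairs to $W$. If $\exc(w)=k$, then $a$ has $k$
borrows by Lemma~\ref{borrow}, so $x\in L_k$. Since the sets $L_k$ partition
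$W$, this proves (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{cover}: second bijection}

Here we apply Stanley's map \cite{sta} directly to lattice points. The proof
uses words with a free binary choice between equal neighbors. Jiang
\cite{jia2} uses a similar encoding for the faces of Stanley's triangulation.

\begin{proof}
Extend each $v\in\mathfrak{S}_n$ by $v(0)=0$. Consider the pairs $(v,y)$ with
$y_0=0$ and $y_1,\dots,y_n\in\{0,\dots,r\}$, such that $y_p$ increases weakly
as $p$ runs through the list $v^{-1}(0),\dots,v^{-1}(n)$, and strictly at each
jump. Each $v$ lies in $\binom{n+r-\cover(v)}{n}$ such pairs. By (\ref{count}),
we must show that there are $\#L_k$ pairs with $\des(v)=k$. For $p\in[n]$, let
$\delta_p=1$ if $v(p-1)>v(p)$, that is, if $p$ precedes $p-1$ in the list, and
let $\delta_p=0$ otherwise.

Fix $y$. The allowed lists start with $0$ and run through the level sets of $y$
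in increasing order of level, with no jump inside a level set. A set is listed
without jumps exactly when it is cut into intervals of consecutive integers,
each interval is written increasingly, and the intervals come in decreasing
order. As $0$ comes first, the zeros of $y$ must form a single uncut interval
$\{0,\dots,m\}$. The only choices are then whether to cut between $p-1$ and $p$
(giving $\delta_p=1$) or not (giving $\delta_p=0$), and these are made
independently for all $p$ with $y_{p-1}=y_p>0$. Hence the pairs $(v,y)$
correspond bijectively to the pairs $(y,\delta)$ with $y_0=0$ such that, for
every $p\in[n]$,
\begin{equation}\label{step}
\delta_p=0\text{ and }y_{p-1}\le y_p\le r,\qquad\text{or}\qquad
\delta_p=1\text{ and }1\le y_p\le y_{p-1}.
\end{equation}

Put $x_p=y_p-y_{p-1}+r\delta_p$. For a given $y_{p-1}$, the choices in
(\ref{step}) produce each of the values $x_p=0,\dots,r$ exactly once. So
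$(v,y)\mapsto x$ is a bijection onto $W$. We have $|x|=r\des(v)+y_n$ with
$0\le y_n\le r$. By (\ref{step}), $y_n=0$ forces all $y_p$ and $\delta_p$ to
vanish, and then $\des(v)=0$. Therefore $x\in L_{\des(v)}$, which completes the
proof because the sets $L_k$ partition $W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bj} E. Bullock and Y. Jiang, The Ehrhart series of alcoved polytopes,
arXiv:2412.02787.

\bibitem{cfl} K.-T. Chen, R. H. Fox and R. C. Lyndon, Free differential
calculus, IV, \emph{Ann. of Math.} 68 (1958), 81--95.

\bibitem{df} P. Diaconis and J. Fulman, Carries, shuffling, and an amazing
matrix, \emph{Amer. Math. Monthly} 116 (2009), 788--803.

\bibitem{fh} D. Foata and G.-N. Han, Fix-Mahonian calculus III; a quadruple
distribution, \emph{Monatsh. Math.} 154 (2008), 177--197.

\bibitem{gr} I. M. Gessel and C. Reutenauer, Counting permutations with given
cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993),
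189--215.

\bibitem{hj} G.-N. Han and M. Josuat-Verg\`es, Flag statistics from the Ehrhart
$h^*$-polynomial of multi-hypersimplices, \emph{Electron. J. Combin.} 23(1)
(2016), P1.55.

\bibitem{hol} J. M. Holte, Carries, combinatorics, and an amazing matrix,
\emph{Amer. Math. Monthly} 104 (1997), 138--149.

\bibitem{jia} Y. Jiang, The Ehrhart $h^*$-polynomials of positroid polytopes,
arXiv:2410.01743.

\bibitem{jia2} Y. Jiang, A flag refinement of the $h^*$-formula for the
hypersimplices, arXiv:2610.07451.

\bibitem{kat} M. Katzman, The Hilbert series of algebras of the Veronese type,
\emph{Comm. Algebra} 33 (2005), 1141--1146.

\bibitem{kim} D. Kim, A combinatorial formula for the Ehrhart $h^*$-vector of
the hypersimplex, \emph{J. Combin. Theory Ser. A} 173 (2020), 105213.

\bibitem{li} N. Li, Ehrhart $h^*$-vectors of hypersimplices, \emph{Discrete
Comput. Geom.} 48 (2012), 847--878; arXiv:1104.5292.

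\bibitem{sw} J. Shareshian and M. L. Wachs, Eulerian quasisymmetric functions,
\emph{Adv. Math.} 225 (2010), 2921--2966.

\bibitem{sta} R. P. Stanley, Eulerian partitions of a unit hypercube, in
\emph{Higher Combinatorics} (M. Aigner, ed.), Reidel, Dordrecht, 1977, p.~49.

\end{thebibliography}

\end{document}
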